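\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoreme}{Th\'eor\`eme}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dett}{{\textstyle\det_2}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BVloc}{BV_{\mathrm{loc}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\remark}{\medskip\noindent{\bf Remark:\ }}

\title{The Jacobi Formula and an Entropy Criterion of Invertibility for
Weakly Differentiable Perturbations of Identity on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
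\maketitle

\noindent
{\bf Abstract:} {\small Let $U=I_W+u$ be a perturbation of identity on a
Wiener space $(W,H,\mu)$, where $u:W\to H$ has one Sobolev derivative, or
merely bounded variation. Neither adaptedness nor continuity along $H$ is
assumed. We prove that $U$ satisfies the change of variables formula of
Ramer and Kusuoka, with multiplicities. If $u\in\DD_{2,1}(H)$ and the
logarithm below is integrable, it follows that $U$ is almost surely
injective exactly when
$$
H(U\mu|\mu)=\frac12\int_W|u|_H^2\,d\mu-\int_W\log|\dett(I_H+\nabla u)|\,d\mu\,.
$$
We deduce that every weakly differentiable adapted shift satisfying the
Girsanov identity is invertible, and that the optimal transport of $\mu$
to any measure of finite entropy solves the Monge--Amp\`ere equation. The
proofs rest on a Lipschitz truncation inequality with constant one, which
gives a Lusin--Whitney theorem in infinite dimensions.}

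\vspace{0.5cm}
\noindent
{\small\bf La formule de Jacobi et un crit\`ere entropique
d'inversibilit\'e pour les perturbations de l'identit\'e faiblement
d\'erivables sur l'espace de Wiener}

\medskip
\noindent
{\bf R\'esum\'e :} {\small Soit $U=I_W+u$, o\`u $u:W\to H$ poss\`ede une
d\'eriv\'ee au sens de Sobolev, ou est seulement \`a variation born\'ee.
Sans supposer $u$ adapt\'ee ni continue le long de $H$, nous \'etablissons
la formule de changement de variables de Ramer et Kusuoka, avec
multiplicit\'es, et nous en tirons un crit\`ere entropique
d'injectivit\'e. Nous l'appliquons aux perturbations adapt\'ees et \`a
l'\'equation de Monge--Amp\`ere. La preuve repose sur un th\'eor\`eme de
Lusin--Whitney en dimension infinie.}

\section{Version fran\c{c}aise abr\'eg\'ee}

Sur un espace de Wiener abstrait $(W,H,\mu)$, notons $\BVloc(H)$ la classe
des applications $u:W\to H$ qui co\"incident avec une application \`a
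variation born\'ee sur chaque partie d'un recouvrement mesurable
d\'enombrable de $W$. Elle contient tous les espaces $\DD_{p,1}(H)$,
$p\ge1$. Nous montrons que le jacobien gaussien
$$
\La_u=\dett(I_H+\nabla u)\exp\left(-\delta u-\tfrac12|u|_H^2\right)
$$
a un sens pour toute application de cette classe.

\begin{theoreme}
Soient $u\in\BVloc(H)$ et $U=I_W+u$.
\begin{enumerate}
\item Il existe un bor\'elien $W_u$ de mesure pleine tel que, pour toute
fonction bor\'elienne $f\ge0$,
$$
E[f\,|\La_u|]=\int_W\sum_{x\in W_u,\ U(x)=y}f(x)\;\mu(dy)\,.
$$
\item Si $u\in\DD_{2,1}(H)$ et si $\log|\dett(I_H+\nabla u)|$ est
int\'egrable, alors
$$
H(U\mu|\mu)\ge\tfrac12E[|u|_H^2]-E[\log|\dett(I_H+\nabla u)|]\,,
$$
et l'\'egalit\'e caract\'erise l'injectivit\'e presque s\^ure de $U$.
\item Sur l'espace de Wiener classique, si $u$ est adapt\'ee et v\'erifie
l'identit\'e de Girsanov, alors $U$ est p.s. inversible.
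\end{enumerate}
\end{theoreme}

Le premier point \'etait connu pour les applications de classe $H$-$C^1$
(cf. \cite{BOOK}). Nous nous ramenons \`a ce cas en modifiant $u$ sur un
ensemble de petite mesure. Le deuxi\`eme point est l'analogue anticipatif
du crit\`ere de \cite{U08}. Le troisi\`eme est faux pour les espaces de
Sobolev d'ordre $s<1$.

\section{Main results}

Throughout, $(W,H,\mu)$ is an abstract Wiener space, $E$ is the
expectation under $\mu$, and $U=I_W+u$ with $u:W\to H$ Borel. We call $U$
\emph{a.s. injective} if it is one-to-one on a Borel set of full measure.
We call it \emph{a.s. invertible} if, in addition, $U\mu$ is equivalent to
$\mu$. There is then a Borel map $V$ with $U\circ V=V\circ U=I_W$ a.s.

For adapted shifts of finite energy satisfying the Girsanov identity,
\"Ust\"unel \cite{U08,U09} showed that $U$ is invertible exactly when the
relative entropy $H(U\mu|\mu)$ equals $\frac12E[|u|_H^2]$. This leaves two
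questions: what replaces the criterion when $u$ anticipates, and how much
regularity forces an adapted shift to satisfy it. We answer both by means
of the change of variables formula with the Gaussian Jacobian
\begin{equation}\label{jac}
\La_u=\dett(I_H+\nabla u)\exp\left(-\delta u-\tfrac12|u|_H^2\right).
\end{equation}
Here $\nabla$ is the Sobolev derivative, $\delta$ its adjoint and $\dett$
the Carleman--Fredholm determinant.

The expression (\ref{jac}) makes sense for every $u\in\DD_{p,1}(H)$,
$p>1$. The formula itself is due to Ramer \cite{Ra}, Kusuoka \cite{Ku},
and \"Ust\"unel and Zakai \cite{UZ94,UZ97}. To our knowledge it has been
proved only under further hypotheses, such as continuity or boundedness of
$\nabla u$ on balls of $H$, or a special structure like monotonicity (cf.
\cite{BOOK}). A Sobolev map need not satisfy any of them. Even when it
depends on finitely many coordinates, it can be unbounded on every open
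set.

In $\R^n$ such hypotheses are removed by the theorem of Federer and
Whitney, according to which a weakly differentiable map agrees with a
$C^1$ map outside a set of small measure (cf. \cite{Fe,Ha}). We prove the
analogue of this theorem on Wiener space (Theorems \ref{trunc} and
\ref{whitney}). We then deduce the change of variables formula and the
entropy criterion (Theorems \ref{area} and \ref{entropy}).

The closest earlier approximation result is that of Ambrosio, Bru\`e and
Trevisan \cite{ABT}: for $p>1$, a function of $\DD_{p,1}$ agrees with an
$H$-Lipschitz function outside a small set. Shaposhnikov \cite{Sh}
extended it to gradients in $L\log L$. Both use maximal functions to find
a large set on which the function is Lipschitz. For a vector field, a
Lipschitz extension from such a set controls only the operator norm of the
derivative, whereas (\ref{jac}) requires the Hilbert--Schmidt norm. We use
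a variational method, which controls that norm and also reaches $p=1$.

\medskip

We first fix the notation. Let $\calX$ be a separable Hilbert space. For
$f\in\DD_{p,1}(\calX)$, $\nabla f(x)$ is a Hilbert--Schmidt operator from
$H$ to $\calX$. The Hilbert--Schmidt norm is written $\|\cdot\|_2$, all
scalar products are written $(\cdot,\cdot)$, and $P_t$ is the
Ornstein--Uhlenbeck semigroup. We use the following standard facts (cf.
\cite{Nu,BOOK}).
\begin{itemize}
\item[(F1)] A map $f\in L^2(\mu,\calX)$ belongs to $\DD_{2,1}(\calX)$ if
and only if $t^{-1}E[(f,f-P_tf)]$ stays bounded as $t\downarrow0$. For
$f,g\in\DD_{2,1}(\calX)$ we have
$t^{-1}E[(f,g-P_tg)]\to E[(\nabla f,\nabla g)]$ and
$\nabla P_tg=e^{-t}P_t\nabla g$.
\item[(F2)] For $v\in\DD_{2,1}(H)$ we have $E[\delta v]=0$,
$E[(\delta v)^2]\le E[|v|_H^2+\|\nabla v\|_2^2]$ and
$\delta(e^{-t}P_tv)=P_t\delta v$.
\item[(F3)] If $f\in\DD_{1,1}(\calX)$, then $\nabla f=0$ a.s. on
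$\{f=0\}$. If $v\in\DD_{2,1}(H)$, then $\delta v=0$ a.s. on $\{v=0\}$.
\item[(F4)] If $K$ is a Hilbert--Schmidt operator on $H$ with eigenvalues
$\kappa_i$, then $\dett(I_H+K)=\prod_i(1+\kappa_i)e^{-\kappa_i}$. This is
continuous in $K$ and vanishes exactly when $I_H+K$ is not invertible.
Moreover $|\dett(I_H+K)|\le e^{\|K\|_2^2/2}$, and Carleman's inequality
bounds the operator norm of $\dett(I_H+K)(I_H+K)^{-1}$ by
$e^{(1+\|K\|_2^2)/2}$.
\end{itemize}

Fix an orthonormal basis $(e_i)$ of $H$ consisting of elements of $W^*$
which separate the points of $W$. Let $\pi_n$ be the orthogonal projection
on the span of $e_1,\dots,e_n$, and let $\calV_n$ be the sigma algebra
generated by the coordinates $\langle e_i,x\rangle$, $i\le n$. For
$f\in L^2(\mu,\calX)$, the map
$$
R_nf=P_{1/n}E[f|\calV_n]
$$
is a $C^\infty$ function of these $n$ coordinates. If
$f\in\DD_{2,1}(\calX)$, then $\nabla R_nf=e^{-1/n}R_n(\nabla f\,\pi_n)$
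and $R_nf\to f$ in $\DD_{2,1}(\calX)$.

The total variation of $u\in L^1(\mu,\calX)$ is
$$
\TV(u)=\inf\Big\{\liminf_kE[\|\nabla u_k\|_2]:\
u_k\in\DD_{2,1}(\calX),\ u_k\to u\text{ in }L^1(\mu,\calX)\Big\}.
$$
It is lower semicontinuous on $L^1(\mu,\calX)$. We write $u\in BV(\calX)$
when it is finite. For $\calX=\R$ this is the usual $BV$ space (cf.
\cite{FH,AMMP}). We write $u\in\BVloc(\calX)$ if $W$ is covered, up to a
null set, by countably many Borel sets on each of which $u$ agrees with an
element of $BV(\calX)$. Thus
$\DD_{p,1}(\calX)\subset BV(\calX)\subset\BVloc(\calX)$ for all $p\ge1$.

To truncate values we use $\theta_R(z)=\psi_R(|z|)z/|z|$, $z\in\calX$.
Here $\psi_R$ is bounded and $C^1$, $0\le\psi_R'\le1$, and $\psi_R(r)=r$
for $r\le R$. The map $\theta_R$ is bounded and $C^1$, and its derivative
has operator norm at most one. Hence
$\|\nabla(\theta_R\circ f)\|_2\le\|\nabla f\|_2$ and
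$\TV(\theta_R\circ u)\le\TV(u)$.

\medskip

The key step is the next proposition. Testing a variational problem with a
smoothing operator that respects the constraint is an idea of Brezis and
Stampacchia \cite{BS}. In Euclidean space, the Sobolev regularity of
fields like $\sigma$ below is known (cf. \cite{BCS}). We also recall that
an obstacle problem was used to obtain a dimension-free weak type bound
for Riesz transforms in \cite{OSS}. No result of these papers is needed
here.

\begin{proposition}\label{penal}
Let $u\in\DD_{2,1}(\calX)$, $\la>0$ and $n\ge1$. The functional
$$
J_n(g)=E[|g-u|^2]+n\,E\big[(\|\nabla g\|_2-\la)_+^2\big]
$$
has a unique minimizer $g_n$ in $\DD_{2,1}(\calX)$, and
\begin{equation}\label{key}
\la^2\,\mu(g_n\ne u)\le E[\|\nabla g_n\|_2^2]\le E[(\nabla u,\nabla g_n)]\,.
\end{equation}
\end{proposition}

\begin{proof}
The functional is strictly convex, continuous and coercive on the Hilbert
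space $\DD_{2,1}(\calX)$, so it has a unique minimizer $g=g_n$.

In the space of Hilbert--Schmidt operators, let $\Pi$ be the nearest point
projection on the ball of radius $\la$, and put $\beta(K)=K-\Pi K$. Then
$\|\beta(K)\|_2=(\|K\|_2-\la)_+$, and $2\beta$ is the gradient of
$K\mapsto(\|K\|_2-\la)_+^2$. The projection satisfies
$(\beta(K),\Pi K-\Pi K')\ge0$. Adding the same inequality with $K$ and
$K'$ exchanged, we obtain
\begin{equation}\label{firm}
(\beta(K)-\beta(K'),K-K')\ge\|\beta(K)-\beta(K')\|_2^2\,.
\end{equation}
In particular $(\beta(K),K)\ge0$. With $\sigma=\beta(\nabla g)$, the Euler
equation reads
\begin{equation}\label{euler}
E[(u-g,\varphi)]=n\,E[(\sigma,\nabla\varphi)]\,,\qquad
\varphi\in\DD_{2,1}(\calX)\,.
\end{equation}

Let $m_t$ be the law of $(x,e^{-t}x+\sqrt{1-e^{-2t}}\,y)$ under
$\mu\otimes\mu$. It is symmetric with marginals $\mu$. Hence, for square
integrable maps $a,b$ with values in a Hilbert space,
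$$
E[(a,b-P_tb)]=\frac12\int(a(x)-a(x'),b(x)-b(x'))\,m_t(dx,dx')\,.
$$
Together with (\ref{firm}), this gives
$$
E[(\sigma,\nabla g-P_t\nabla g)]\ge E[(\sigma,\sigma-P_t\sigma)]\ge0\,.
$$
We now take $\varphi=g-P_tg$ in (\ref{euler}):
\begin{align*}
E[(u-g,g-P_tg)]
&=n(1-e^{-t})E[(\sigma,\nabla g)]+ne^{-t}E[(\sigma,\nabla g-P_t\nabla g)]\\
&\ge ne^{-t}E[(\sigma,\sigma-P_t\sigma)]\ge0\,.
\end{align*}
Divide by $t$ and let $t\downarrow0$. By (F1) the left side tends to the
finite number $E[(\nabla u-\nabla g,\nabla g)]$. This number is therefore
nonnegative, which is the second inequality of (\ref{key}). Moreover
$t^{-1}E[(\sigma,\sigma-P_t\sigma)]$ stays bounded, so that $\sigma$
belongs to $\DD_{2,1}$ by (F1).

For $z\in\calX$ we thus have $\sigma^*z\in\DD_{2,1}(H)$, and (\ref{euler})
gives $(u-g,z)=n\,\delta(\sigma^*z)$. Let $z$ run through a basis of
$\calX$. By (F3), $g=u$ a.s. on $\{\sigma=0\}=\{\|\nabla g\|_2\le\la\}$.
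Chebyshev's inequality now gives the first inequality of (\ref{key}).
\end{proof}

The set
$$
\calC_\la=\{g\in\DD_{2,1}(\calX):\ \|\nabla g\|_2\le\la\text{ a.s.}\}
$$
is convex. It is closed in $L^2(\mu,\calX)$, since a sequence in
$\calC_\la$ which converges in $L^2$ converges weakly in $\DD_{2,1}$. Let
$Q_\la$ be the nearest point projection of $L^2(\mu,\calX)$ on
$\calC_\la$. It is a contraction and $Q_\la0=0$. Proposition \ref{penal}
implies that $Q_\la$ leaves a map of bounded variation unchanged on a
large set.

\begin{theorem}\label{trunc}
For every $u\in L^2(\mu,\calX)$ and $\la>0$,
\begin{equation}\label{weak}
\mu(Q_\la u\ne u)\le\frac{\TV(u)}{\la}\qquad\text{and}\qquad
E[\|\nabla Q_\la u\|_2^2]\le\la\,\TV(u)\,.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $u\in\DD_{2,1}(\calX)$. The minimizers $g_n$ satisfy
\begin{equation}\label{comp}
J_n(g_n)\le J_n(Q_\la u)=E[|Q_\la u-u|^2]\,.
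\end{equation}
Hence $(\|\nabla g_n\|_2-\la)_+\to0$ in $L^2(\mu)$, and (\ref{key}) yields
\begin{equation}\label{pre}
\la^2\mu(g_n\ne u)\le E[\|\nabla g_n\|_2^2]\le\la E[\|\nabla u\|_2]+o(1)\,.
\end{equation}
In particular $(g_n)$ is bounded in $\DD_{2,1}(\calX)$. By (\ref{comp})
and the weak lower semicontinuity of continuous convex functionals, every
weak limit point lies in $\calC_\la$ and is at least as close to $u$ as
$Q_\la u$ is. It is therefore equal to $Q_\la u$. Since
$E[|g_n-u|^2]\le E[|Q_\la u-u|^2]$, the convergence $g_n\to Q_\la u$ is
strong in $L^2$.

The functionals $f\mapsto\mu(f\ne0)$ and $f\mapsto E[\|\nabla f\|_2^2]$
are lower semicontinuous on $L^2$. For the first one, apply Fatou's lemma
along an a.s. convergent subsequence. So (\ref{pre}) gives (\ref{weak})
with $E[\|\nabla u\|_2]$ in place of $\TV(u)$.

Now let $u\in L^2(\mu,\calX)$ have finite total variation. Composing an
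approximating sequence with $\theta_R$ and letting $R\to\infty$ slowly, we
find $u_k\in\DD_{2,1}(\calX)$ with $u_k\to u$ in $L^2$ and
$\limsup_kE[\|\nabla u_k\|_2]\le\TV(u)$. Then $Q_\la u_k\to Q_\la u$ in
$L^2$, and lower semicontinuity completes the proof.
\end{proof}

\remark
The constant one in the first inequality is optimal. Indeed, if
$u=\la'\langle e_1,\cdot\rangle$ with $\la'>\la$, then $\TV(u)\le\la'$,
while by (F3) every element of $\calC_\la$ differs from $u$ a.s.

The theorem also gives Meyer's inequality for the divergence at the
endpoint $p=1$, in weak form. If $u\in\DD_{2,1}(H)$ and $E[u]=0$, then
$$
\mu(|\delta u|>\la)\le\frac3\la\,E[\|\nabla u\|_2]\,.
$$
Indeed $Q_\la u$ is centred, because $\calC_\la$ is stable under the
addition of constants. By (F2) and the Poincar\'e inequality,
$E[(\delta Q_\la u)^2]\le2\la E[\|\nabla u\|_2]$. Finally
$\delta u=\delta Q_\la u$ a.s. on $\{Q_\la u=u\}$.

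\medskip

A Borel map $v:W\to\calX$ is called $H$-$C^1$ if, for every $x\in W$, the
map $h\mapsto v(x+h)$ is Fr\'echet differentiable on $H$, and its
derivative is Hilbert--Schmidt and continuous in $h$ for $\|\cdot\|_2$.
Iterating Theorem \ref{trunc}, we obtain the Lusin--Whitney theorem.

\begin{theorem}\label{whitney}
For every $u\in BV(\calX)$ and $\eps>0$ there is an $H$-$C^1$ map
$v\in\DD_{2,1}(\calX)$ such that $\|\nabla v\|_2$ is bounded and
$\mu(u\ne v)<\eps$.
\end{theorem}

\begin{proof}
Put $g_0=Q_{\la_0}(\theta_R\circ u)$. By Theorem \ref{trunc} we have
$\mu(u\ne g_0)<\eps/2$ if $R$ and $\la_0$ are large. Let $\la_k=2^{-k}$
for $k\ge1$. Given $g_k\in\calC_{\la_k}$, put $w_k=R_ng_k$ with $n$ so
large that
$$
E[|g_k-w_k|^2]\le4^{-k},\qquad
E[\|\nabla(g_k-w_k)\|_2]\le\eps\,2^{-k-2}\la_{k+1}\,,
$$
and put $g_{k+1}=Q_{\la_{k+1}}(g_k-w_k)$. The map $w_k$ is a smooth
function of finitely many coordinates, and $\|\nabla w_k\|_2\le\la_k$
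everywhere. Moreover
$$
\mu(g_k\ne w_k+g_{k+1})\le\eps\,2^{-k-2},\qquad E[|g_{k+1}|^2]\le4^{-k}.
$$
The $L^2$ norms of the $g_k$ and of the $w_k$ are thus summable. So
$g_k\to0$ a.s., the Borel set $D=\{\sum_k|w_k|<\infty\}$ has full measure,
and $\sum_kw_k$ converges in $\DD_{2,1}(\calX)$. Outside a set of measure
at most $\eps/2$ we have $g_0=\sum_kw_k$.

Let $v=\sum_kw_k$ on $D$ and $v=0$ elsewhere. Since
$|w_k(x+h)-w_k(x)|\le\la_k|h|_H$, we have $D+H=D$. The series
$\sum_k\nabla w_k$ converges uniformly on $W$ for $\|\cdot\|_2$. Hence $v$
is $H$-$C^1$, and its Fr\'echet derivative is bounded and a.s. equal to
$\nabla v$.
\end{proof}

Let $u\in\BVloc(H)$. By Theorem \ref{whitney} there are disjoint Borel
sets $A_j$, whose union has full measure, and $H$-$C^1$ maps
$v_j\in\DD_{2,1}(H)$ such that
\begin{equation}\label{pieces}
u=v_j\quad\text{on }A_j\,.
\end{equation}
We define $\nabla u=\nabla v_j$ and $\delta u=\delta v_j$ on $A_j$. By
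(F3), these are a.s. independent of the choices made. Since
$\pi_nv_j\to v_j$ in $\DD_{2,1}(H)$, we have, in probability,
$$
\delta u=\lim_n\sum_{i\le n}
\big[\langle e_i,x\rangle(u,e_i)-(\nabla u\,e_i,e_i)\big]\,.
$$
So $\nabla u$ and $\delta u$ have their usual meaning when
$u\in\DD_{p,1}(H)$, $p>1$. Formula (\ref{jac}) now defines $\La_u$ for
every $u\in\BVloc(H)$, and we fix a finite Borel version of it.

We shall use the following known result. \emph{If $v\in\DD_{2,1}(H)$ is
$H$-$C^1$, then for every Borel function $f\ge0$ the sum below is
$\mu$-measurable in $y$, and}
\begin{equation}\label{known}
E[f\,|\La_v|]=\int_W\sum_{x:\ x+v(x)=y}f(x)\;\mu(dy)\,.
\end{equation}
With the sum restricted to the points where $I_H+\nabla v$ is invertible,
this is proved in \cite{UZ94}, following \cite{Ra,Ku}. The other points
have a negligible image by the Sard theorem of \cite{Ge,UZ97} (cf. also
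\cite[Chapters 3 and 4]{BOOK}). We can now prove the main theorem.

\begin{theorem}\label{area}
Let $u\in\BVloc(H)$, for instance $u\in\DD_{p,1}(H)$ with $p\ge1$, and let
$M=\{\La_u\ne0\}$.
\begin{enumerate}
\item There is a Borel set $W_u$ of full measure such that, for every
Borel function $f\ge0$,
\begin{equation}\label{jacobi}
E[f\,|\La_u|]=\int_W\sum_{x\in W_u\cap U^{-1}\{y\}}f(x)\;\mu(dy)\,.
\end{equation}
Every Borel subset of $W_u$ of full measure has the same property.
\item The measure $U(1_{M^c}\mu)$ is singular with respect to $\mu$, and
$U(1_M\mu)$ has the density
\begin{equation}\label{dens}
L(y)=\sum_{x\in W_u\cap M\cap U^{-1}\{y\}}\frac1{|\La_u(x)|}\,.
\end{equation}
In particular, $U\mu\ll\mu$ if and only if $I_H+\nabla u$ is a.s.
invertible.
\item Suppose that $\mu(M)=1$. Then $|\La_u|\,L\circ U\ge1$ a.s., and
equality holds a.s. if and only if $U$ is a.s. injective. In that case $U$
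is a.s. invertible if and only if $E[|\La_u|]=1$, and its inverse $V$ then
satisfies $V\mu=|\La_u|\,\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $W_u=\bigcup_jA_j$ with the sets of (\ref{pieces}). Apply
(\ref{known}) to $v_j$ and $f1_{A_j}$, and sum over $j$. This gives
(\ref{jacobi}). Taking for $f$ the indicator of a null set, we see that
the null subsets of $W_u$ have negligible images. They can therefore be
removed from $W_u$.

(2) The choice $f=1_{M^c}$ shows that $U(W_u\setminus M)$ is negligible,
which proves the singularity. The choice $f=1_M\,(g\circ U)/|\La_u|$, with
$g\ge0$ Borel, gives $E[1_M\,g\circ U]=E[gL]$.

(3) We may assume that $W_u\subset M$. Since $U\mu\ll\mu$, formula
(\ref{dens}) can be evaluated at $y=U(x)$ for almost every $x\in W_u$:
$$
|\La_u(x)|\,L(U(x))=1+
\sum_{\substack{x'\in W_u\setminus\{x\}\\U(x')=U(x)}}
\frac{|\La_u(x)|}{|\La_u(x')|}\,.
$$
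This proves the inequality, and shows that a.s. equality implies a.s.
injectivity. Conversely, if $U$ is a.s. injective, we can shrink $W_u$ so
that $U$ is injective on it, and the last sum is empty. In that case
$\{L>0\}=U(W_u)$ a.s., and this set has measure $E[|\La_u|]$ by
(\ref{jacobi}). When this number is one, (\ref{jacobi}) reads
$E[f|\La_u|]=E[f\circ V]$.
\end{proof}

A null set has to be removed in (\ref{jacobi}) even in dimension one,
since $u$ can be changed at will on such a set. By part (1), the
multiplicity
$$
N(y)=\#\big(W_u\cap U^{-1}\{y\}\big)
$$
is a.s. independent of the version of $u$ and of the choice of $W_u$. Note
that if $U\mu\ll\mu$ and $N\le1$ a.s., then $U$ is a.s. injective.

The next theorem is the anticipative counterpart of the criterion of
\cite{U08}. It also identifies the defect with the information lost by
$U$.

\begin{theorem}\label{entropy}
Let $u\in\DD_{2,1}(H)$ be such that $I_H+\nabla u$ is a.s. invertible.
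Then the conditional law of $x$ given $U(x)$ is a.s. discrete. If
$S(U)\in[0,\infty]$ denotes the mean of its Shannon entropy, then
\begin{equation}\label{ent}
H(U\mu|\mu)=\frac12E[|u|_H^2]-E\big[\log|\dett(I_H+\nabla u)|\big]+S(U)\,.
\end{equation}
If $\log|\dett(I_H+\nabla u)|$ is integrable, then $U$ is a.s. injective
if and only if
$$
H(U\mu|\mu)=\frac12E[|u|_H^2]-E\big[\log|\dett(I_H+\nabla u)|\big]\,.
$$
If moreover $E[|\La_u|]=1$, this equality characterizes a.s.
invertibility.
\end{theorem}

\begin{proof}
We may assume that $W_u\subset M$. Apply (\ref{jacobi}) to
$f\,(g\circ U)/|\La_u|$, with $f,g\ge0$ Borel. It shows that the
conditional law given $U=y$ is carried by $W_u\cap U^{-1}\{y\}$, where it
gives the point $x$ the mass
$$
q(x)=\frac1{|\La_u(x)|\,L(U(x))}\,.
$$
Thus $S(U)=-E[\log q]$, and almost surely
$$
\log L\circ U=\delta u+\tfrac12|u|_H^2-\log|\dett(I_H+\nabla u)|-\log q\,.
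$$
Each term on the right has an integrable negative part, by (F2), (F4) and
$q\le1$. Taking expectations gives (\ref{ent}). By Theorem \ref{area}(3),
$S(U)=0$ exactly when $U$ is a.s. injective, and the last assertion
follows as well.
\end{proof}

For adapted shifts, \cite{U08} gives
$H(U\mu|\mu)\le\frac12E[|u|_H^2]$. Since their determinant is one,
(\ref{ent}) gives the opposite inequality. This explains the following
result, which needs no integrability of $u$ or $\nabla u$. In \cite{INV},
invertibility was obtained for adapted $u\in\DD_{p,1}(H)$ under the
condition that $\exp(\frac12\|\nabla u\|_2^2-\delta u)$ belong to
$L^{p/(p-1)}(\mu)$.

In the next two corollaries $W=C_0([0,1],\R^d)$, with coordinate process
$(W_t)$ and completed filtration $(\calF_t)$. We call $u$ adapted if $\dot
u$ is, and we write
$\rho(-u)=\exp(-\int_0^1\dot u_s\cdot dW_s-\frac12|u|_H^2)$.

\begin{corollary}\label{adapted}
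If $u\in\BVloc(H)$ is adapted, then $\La_u=\rho(-u)$ and $U$ is a.s.
injective. If $E[\rho(-u)]=1$, then $U$ is a.s. invertible and its inverse
$V$ is a strong solution of
$$
dV_t=-\dot u_t\circ V\,dt+dW_t\,,\qquad V_0=0\,.
$$
Pathwise uniqueness then holds among the solutions whose drift is a.s.
square integrable in time.
\end{corollary}

\begin{proof}
Let $h,k\in H$, with $\dot k=0$ after a time $t$ and $\dot h=0$ before
$t$. The function $(u,k)$ has a version which is constant on the lines
$x+\R h$. The function $(v_j,k)$ is $C^1$ on each of these lines, and the
derivative of a $C^1$ function vanishes almost everywhere on each of its
level sets. By (\ref{pieces}) and Fubini's theorem,
\begin{equation}\label{volterra}
(\nabla u\,h,k)=0\quad\text{a.s.}
\end{equation}
So $\nabla u$ is a.s. a Volterra operator with a square integrable kernel.
It has no nonzero eigenvalue, and $\dett(I_H+\nabla u)=1$.

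Let $\Gamma_m$ be the operator on $H$ which replaces $\dot h$ on each
interval $(\frac im,\frac{i+1}m]$ by its mean over the preceding interval,
and by zero on the first one. These contractions converge strongly to
$I_H$. By (\ref{volterra}) and the rule
$\delta(Fh)=F\delta h-(\nabla F,h)$, the variable $\delta(\Gamma_mv_j)$
agrees a.s. on $A_j$ with the It\^o integral of $\Gamma_mu$. Letting
$m\to\infty$ and using (F2), we get $\delta u=\int_0^1\dot u_s\cdot dW_s$.
Hence $\La_u=\rho(-u)>0$, and $U\mu\ll\mu$.

The Girsanov theorem, applied after stopping, and Fatou's lemma give
$E[g\circ U\,\rho(-u)]\le E[g]$ for bounded continuous $g\ge0$, hence for
all Borel $g\ge0$. By (\ref{jacobi}) the left side equals $E[gN]$. So
$N\le1$ a.s., and $U$ is a.s. injective.

Assume now that $E[\rho(-u)]=1$. Theorem \ref{area}(3) gives the inverse
$V$, with $V\mu=\rho(-u)\mu$. Under this measure $U$ is an
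$(\calF_t)$-Brownian motion. The variable $W_t$ is a function of $U$, and
the increments of $U$ after $t$ are independent of $\calF_t$. Hence $W_t$
is a.s. a function of $(U_s,\,s\le t)$. This means that $V$ is adapted,
and $U\circ V=I_W$ is the stated equation. Finally, let $X$ be a solution
with square integrable drift, driven by a Brownian motion $B$. Its law is
absolutely continuous with respect to $\mu$ and $U(X)=B$, so $X=V(B)$ a.s.
\end{proof}

\begin{corollary}\label{follmer}
Let $L\in\DD_{p,1}$, $p>1$, with $L>0$ a.s. and $E[L]=1$. There is an
adapted, a.s. invertible shift $U=I_W+u$ such that $U\mu=L\mu$ and
$\frac12E[|u|_H^2]=E[L\log L]$.
\end{corollary}

\begin{proof}
For $F\in L^p(\mu)$ write
$F_t=E[F|\calF_t]=E[F]+\int_0^t\dot\xi_s\cdot dW_s$. Choose
$\phi_n\in C_b^1(\R)$ with $\phi_n(r)=1/r$ for $r\ge1/n$. Put
$\zeta=\theta_n\circ\xi$, and let $a_n(F)$ be the $H$-valued map with time
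derivative $-\phi_n(F_t)\dot\zeta_t$. By the inequalities of Doob and of
Burkholder--Davis--Gundy, $a_n$ is continuous from $L^p(\mu)$ to
$L^1(\mu,H)$.

If $F$ is a polynomial, then
$\nabla F=\xi+\int_0^1\nabla\dot\xi_s\cdot dW_s$ and
$|\nabla F_t|_H\le E[\,|\nabla F|_H\,|\calF_t]$. Since $|\zeta|_H$ is
bounded, the product rule gives $a_n(F)\in\DD_{2,1}(H)$ and
$$
\|\nabla a_n(F)\|_2\le
C_n\Big(\|\nabla\xi\|_2+\sup_tE[\,|\nabla F|_H\,|\calF_t]\Big).
$$
By the same two inequalities, for martingales with values in a Hilbert
space, the mean of the right side is at most $C_{n,p}\|F\|_{\DD_{p,1}}$.
Approximating $L$ by polynomials, we conclude that $a_n(L)\in BV(H)$.

Now take $F=L$ and $\dot v_t=-\dot\xi_t/L_t$, so that $L=\rho(-v)$. We
have $v=a_n(L)$ on $\{\inf_tL_t\ge1/n,\ |\xi|_H\le n\}$, hence
$v\in\BVloc(H)$. By Corollary \ref{adapted}, $I_W+v$ has an adapted
inverse $U=I_W+u$ with $U\mu=L\mu$. Since $u=-v\circ U$, the Girsanov
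theorem gives $E[|u|_H^2]=E[L|v|_H^2]=2E[L\log L]$.
\end{proof}

In particular, the infimum in the Bou\'e--Dupuis formula \cite{BD} for
$-\log E[e^{-f}]$ is attained whenever $f$ is finite and
$e^{-f}\in\DD_{p,1}$ for some $p>1$. In \cite{U09} attainment was studied
under a convexity assumption.

\medskip

We return to an abstract Wiener space. Let $L$ be a probability density
with $E[L\log L]<\infty$. Feyel and \"Ust\"unel \cite{FU} proved that the
optimal transport of $\mu$ to $L\mu$ for the cost $|x-y|_H^2$ is an a.s.
injective map $T=I_W+\nabla\phi$, with $\phi\in\DD_{2,1}$. They also
showed that the potentials $\phi_n$ associated with $L_n=E[L|\calV_n]$
satisfy $\nabla\phi_n\to\nabla\phi$ in $L^2(\mu,H)$ (cf. also
\cite[Section 2.1]{U09}). In this generality they obtained the
Monge--Amp\`ere equation as an inequality. Versions of the equality are
known under further assumptions on $L$ (cf. \cite{BK05,BK13}). The map $T$
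may have jumps, so the case of bounded variation in Theorem \ref{area} is
needed here.

\begin{corollary}\label{monge}
For every probability density $L$ of finite entropy we have
$\TV(\nabla\phi)\le1+2E[L\log L]$, and almost surely
$$
L\circ T\;\dett(I_H+\nabla^2\phi)\,
\exp\left(-\delta\nabla\phi-\tfrac12|\nabla\phi|_H^2\right)=1\,,
$$
where $\nabla^2\phi$ and $\delta\nabla\phi$ are defined through
(\ref{pieces}).
\end{corollary}

\begin{proof}
The estimate comes from a familiar computation in $\R^n$ (cf.
\cite{FU,BK05}). Let $\gamma$ be the standard Gaussian density and
$u_n=\nabla\phi_n$. The map $T_n=I+u_n$ is the gradient of a convex
function. Hence the distributional derivative of $u_n$ is
$Du_n=K\,dx+\Sigma$, where $K\ge-I$ is symmetric and $\Sigma$ is a
singular measure with values in the nonnegative matrices. By McCann's
theorem \cite{Mc}, $\gamma=(L_n\gamma)\circ T_n\,\det(I+K)$ almost
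everywhere, that is,
$$
\log L_n\circ T_n=(x,u_n)+\tfrac12|u_n|^2-\log\det(I+K)\,.
$$
Integration by parts against cut-off functions, with monotone convergence,
gives $E[(x,u_n)]=E[\tr K]+\int\gamma\,d(\tr\Sigma)$. Therefore
$$
E[-\log\dett(I+K)]+\int\gamma\,d(\tr\Sigma)\le E[L_n\log L_n]\le E[L\log L]\,.
$$
For $\kappa>-1$ we have
$\kappa-\log(1+\kappa)\ge\kappa^2/(2+2|\kappa|)$, so that
$$
-\log\dett(I+K)\ge\frac{\|K\|_2^2}{2+2\|K\|_2}\ge\frac{\|K\|_2-1}2\,.
$$
Since $\|\Sigma\|_2\le\tr\Sigma$, we obtain
$\int\gamma\,d\|Du_n\|_2\le1+2E[L\log L]$. By Mehler's formula this
integral bounds $E[\|\nabla P_tu_n\|_2]$ for all $t>0$, and hence it
bounds $\TV(u_n)$. Lower semicontinuity gives the bound for
$u=\nabla\phi$.

Since $T\mu\ll\mu$ and $T$ is a.s. injective, Theorem \ref{area} gives
$|\La_u|\,L\circ T=1$. It remains to determine the sign. Along a
subsequence $u_n\to u$ a.s., so $T$ is monotone in the directions of $H$
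on a set of full measure. Differentiating along lines, as in the proof of
(\ref{volterra}), we find that a.s. $(h+\nabla u\,h,h)\ge0$ for all
$h\in H$. Thus $I_H+s\nabla u$ is invertible for $0\le s<1$, and
$\dett(I_H+\nabla u)\ge0$ by continuity in $s$.
\end{proof}

The next result gives a sufficient condition for the invertibility of an
anticipative shift. Identities like (\ref{signed}) below go back to the
degree theory of \cite{Ge} and \cite{BOOK}. Theorem \ref{area} turns this
identity into an existence theorem for the equation $x+u(x)=y$, although
$u$ may have no version that is continuous along $H$.

\begin{corollary}\label{degree}
Let $u\in\DD_{2,1}(H)$, put $\Phi_u=\frac12\|\nabla u\|_2^2-\delta u$, and
assume that $E[e^{\Phi_u}]<\infty$. Then, for almost every $y$, $N(y)$ is
finite and
$$
\sum_{x\in W_u\cap U^{-1}\{y\}}\operatorname{sign}\La_u(x)=1\,.
$$
If in addition $\dett(I_H+\nabla u)>0$ a.s., then $U$ is a.s. invertible.
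\end{corollary}

\begin{proof}
By (\ref{jacobi}) and (F4), $E[N]=E[|\La_u|]\le E[e^{\Phi_u}]<\infty$. In
view of Theorem \ref{area}, it suffices to prove
\begin{equation}\label{signed}
E[g\circ U\,\La_u]=E[g]
\end{equation}
for bounded smooth functions $g$ of finitely many coordinates.

Put $u_n=e^{-1/n}R_n(\pi_nu)$. Then $\delta u_n=R_n\delta u$ and
$\|\nabla u_n\|_2^2\le R_n(\|\nabla u\|_2^2)$. Jensen's inequality gives
$|\La_{u_n}|\le e^{\Phi_{u_n}}\le R_n(e^{\Phi_u})$, and the last sequence
is uniformly integrable. Since $u_n\to u$ in $\DD_{2,1}(H)$, we get
$\La_{u_n}\to\La_u$ in $L^1(\mu)$. So we may assume that $W=\R^n$ and that
$u$ is smooth.

For $0\le s\le1$ put $G_s=g(x+su)\,\La_{su}$. Piola's identity gives
$\partial_sG_s=-\delta Z_s$ pointwise, where
$$
Z_s=g(x+su)\,e^{-s\delta u-s^2|u|^2/2}\,
\big[\dett(I+s\nabla u)(I+s\nabla u)^{-1}\big]u
$$
and the bracket is extended by continuity to singular matrices. By
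Carleman's inequality,
$$
\int_0^1|Z_s|\,ds\le C\int_0^1e^{s\Phi_u}\,|u|\,e^{-s^2|u|^2/2}\,ds
\le C'(1+e^{\Phi_u})\,,
$$
which is integrable. Take cut-off functions $\chi_R\uparrow1$ with
$|\nabla\chi_R|\le1/R$. Then
$E[\chi_R(G_1-G_0)]=-E[\int_0^1(Z_s,\nabla\chi_R)\,ds]\to0$, and this is
(\ref{signed}).
\end{proof}

Theorem \ref{area} also extends the absolute continuity criterion of
Bouleau and Hirsch \cite{BH} to random variables with values in an
infinite dimensional space. Their criterion is the case of a finite set
$\mathcal I$ below.

\begin{corollary}
Let $u\in\BVloc(H)$, let $\mathcal I$ be a set of indices, and let $\pi$
be the orthogonal projection on the closed span of
$(e_i,\,i\in\mathcal I)$. If $\pi(I_H+\nabla u)$ maps $H$ onto $\pi H$
a.s., then the law of $(\langle e_i,U\rangle,\,i\in\mathcal I)$ is
absolutely continuous with respect to the standard Gaussian measure on
$\R^{\mathcal I}$.
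\end{corollary}

\begin{proof}
The operator $A=I_H+\nabla u(x)$ is Fredholm of index zero, and by
hypothesis its range has a complement contained in $\ker\pi$. Let $K$ map
$\ker A$ isomorphically onto this complement and vanish on
$(\ker A)^\perp$. Then $K$ has finite rank, $\pi K=0$, and $A+K$ is
invertible. As invertibility is an open condition, $K$ can be chosen from
a fixed countable family with the first two properties. So countably many
sets $M_K=\{\dett(I_H+\nabla u+K)\ne0\}$ cover almost all of $W$.

Let $\tilde K:W\to H$ be the measurable linear extension of $K$, so that
$\nabla\tilde K=K$. By Theorem \ref{area}(2), the image of $1_{M_K}\mu$
under $U+\tilde K$ is absolutely continuous with respect to $\mu$. The
maps $U+\tilde K$ and $U$ have the same coordinates of index
$i\in\mathcal I$, which proves the claim.
\end{proof}

We conclude with a Lipschitz variant of Tsirelson's example \cite{Ts}. It
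shows that a full derivative is needed in Corollary \ref{adapted}, and
that the operator norm cannot replace the Hilbert--Schmidt norm.

\begin{proposition}\label{example}
On $C_0([0,1],\R)$ there is an adapted $u$ with the following properties:
$\dot u$ is bounded, $|u(x+h)-u(x)|_H\le4|h|_H$, $u\in\DD_{p,s}(H)$ for
all $1<p<\infty$ and $0<s<1$, and $U$ is not a.s. injective.
\end{proposition}

\begin{proof}
Define an orthonormal sequence in $H$ by
$\dot k_n=2^{(n+1)/2}1_{(2^{-n-1},2^{-n}]}$, $n\ge0$. Let
$\tau(r)=2\operatorname{dist}(r,\mathbb Z)$ and
$$
u=-\sum_{n\ge0}2^{-n}\,\tau(2^{n+1}\delta k_{n+1})\,k_n\,.
$$
Then $u$ is adapted, $|\dot u|\le\sqrt2$, and the Lipschitz bound holds.
For $p\ge2$ and $t\le1$, Mehler's formula and Minkowski's inequality give
$$
\|u-P_tu\|_{L^p(\mu,H)}^2\le\sum_n\min(4^{-n},C_pt)\le C_p'\,t\log(2/t)\,.
$$
So $\int_0^1t^{-1-s/2}\|u-P_tu\|_{L^p(\mu,H)}\,dt<\infty$ for $s<1$, and
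$u\in\DD_{p,s}(H)$.

Let $B$ be a Brownian motion. The map $\tau$ preserves the uniform law on
$\R/\mathbb Z$. By Kolmogorov's extension theorem there are random
variables $\alpha_n\in\R/\mathbb Z$, each of them uniform and independent
of $B$, such that
$$
\alpha_n=2^n\delta k_n(B)+\tau(\alpha_{n+1})\pmod1\,.
$$
If $2^{-m}\le2^{-n}\le t$, then $\alpha_n$ is a function of $\alpha_m$ and
of $(B_r,\,r\le t)$. Hence $B$ remains a Brownian motion when each
$\alpha_n$ is added to its filtration at time $2^{-n}$. By the Girsanov
theorem, the law of
$$
X=B+\sum_n2^{-n}\tau(\alpha_{n+1})\,k_n
$$
is equivalent to $\mu$. We have $2^n\delta k_n(X)=\alpha_n$ modulo one,
and therefore $U(X)=B$. If $U$ were a.s. injective, then $X$, and with it
$\alpha_0$, would be a function of $B$. This is impossible, since
$\alpha_0$ is uniform and independent of $B$.
\end{proof}

\remark
For this shift, formula (\ref{jacobi}) with the Jacobian $\rho(-u)$ fails
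on every set of full measure, because it would imply a.s. injectivity. By
Corollary \ref{adapted}, neither this drift nor that of Tsirelson belongs
to $\BVloc(H)$.

{\small
\begin{thebibliography}{99}

\bibitem{ABT} L. Ambrosio, E. Bru\`e and D. Trevisan: Lusin type
approximation of Sobolev by Lipschitz functions, in Gaussian and
$RCD(K,\infty)$ spaces. Adv. Math. 339 (2018).

\bibitem{AMMP} L. Ambrosio, M. Miranda Jr., S. Maniglia and D. Pallara:
$BV$ functions in abstract Wiener spaces. J. Funct. Anal. 258 (2010).

\bibitem{BK05} V. I. Bogachev and A. V. Kolesnikov: On the
Monge--Amp\`ere equation in infinite dimensions. Infin. Dimens. Anal.
Quantum Probab. Relat. Top. 8 (2005).

\bibitem{BK13} V. I. Bogachev and A. V. Kolesnikov: Sobolev regularity for
the Monge--Amp\`ere equation in the Wiener space. Kyoto J. Math. 53
(2013).

\bibitem{BD} M. Bou\'e and P. Dupuis: A variational representation for
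certain functionals of Brownian motion. Ann. Probab. 26 (1998).

\bibitem{BH} N. Bouleau and F. Hirsch: \emph{Dirichlet Forms and Analysis
on Wiener Space}. De Gruyter, 1991.

\bibitem{BCS} L. Brasco, G. Carlier and F. Santambrogio: Congested traffic
dynamics, weak flows and very degenerate elliptic equations. J. Math.
Pures Appl. 93 (2010).

\bibitem{BS} H. Brezis and G. Stampacchia: Sur la r\'egularit\'e de la
solution d'in\'equations elliptiques. Bull. Soc. Math. France 96 (1968).

\bibitem{Fe} H. Federer: \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{FU} D. Feyel and A. S. \"Ust\"unel: Monge--Kantorovitch measure
transportation and Monge--Amp\`ere equation on Wiener space. Probab.
Theory Related Fields 128 (2004).

\bibitem{FH} M. Fukushima and M. Hino: On the space of $BV$ functions and
a related stochastic calculus in infinite dimensions. J. Funct. Anal. 183
(2001).

\bibitem{Ge} E. Getzler: Degree theory for Wiener maps. J. Funct. Anal. 68
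(1986).

\bibitem{Ha} P. Haj{\l}asz: Change of variables formula under minimal
assumptions. Colloq. Math. 64 (1993).

\bibitem{Ku} S. Kusuoka: The nonlinear transformation of Gaussian measure
on Banach space and its absolute continuity, I. J. Fac. Sci. Univ. Tokyo
Sect. IA Math. 29 (1982).

\bibitem{Mc} R. J. McCann: A convexity principle for interacting gases.
Adv. Math. 128 (1997).

\bibitem{Nu} D. Nualart: \emph{The Malliavin Calculus and Related Topics},
second edition. Springer, 2006.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale: A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform. Preprint, 2026
(cited from memory).

\bibitem{Ra} R. Ramer: On nonlinear transformations of Gaussian measures.
J. Funct. Anal. 15 (1974).

\bibitem{Sh} A. Shaposhnikov: A note on Lusin-type approximation of
Sobolev functions on Gaussian spaces. J. Funct. Anal. 280 (2021).

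\bibitem{Ts} B. S. Tsirelson: An example of a stochastic differential
equation having no strong solution. Theory Probab. Appl. 20 (1975).

\bibitem{U08} A. S. \"Ust\"unel: A necessary and sufficient condition for
invertibility of adapted perturbations of identity on Wiener space. C. R.
Math. Acad. Sci. Paris 346 (2008).

\bibitem{U09} A. S. \"Ust\"unel: Entropy, invertibility and variational
calculus of adapted shifts on Wiener space. J. Funct. Anal. 257 (2009);
arXiv:0903.3891.

\bibitem{UZ94} A. S. \"Ust\"unel and M. Zakai: Transformation of the
Wiener measure under non-invertible shifts. Probab. Theory Related Fields
99 (1994).

\bibitem{UZ97} A. S. \"Ust\"unel and M. Zakai: The Sard inequality on
Wiener space. J. Funct. Anal. 149 (1997).

\bibitem{BOOK} A. S. \"Ust\"unel and M. Zakai: \emph{Transformation of
Measure on Wiener Space}. Springer, 2000.

\bibitem{INV} A. S. \"Ust\"unel and M. Zakai: Sufficient conditions for
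the invertibility of adapted perturbations of identity on the Wiener
space. Probab. Theory Related Fields 139 (2007).

\end{thebibliography}
}

\end{document}
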